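\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\crefname{equation}{}{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cayley $r$-graphs that asymptotically attain the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
An $r$-uniform hypergraph with maximum degree $\Delta$ and diameter $k$
has at most $(1+o(1))\,((r-1)\Delta)^k$ vertices as $\Delta\to\infty$.
For Cayley graphs, this bound was known to be asymptotically sharp
when $k=2$ or $k=3$ and $\Delta$ runs through a sparse sequence.
We prove that it is asymptotically sharp
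for all fixed $r\geq 2$ and $k\geq 2$, and for all large $\Delta$,
even if the hypergraph must admit a group of automorphisms
acting regularly on its vertices.
In the case $r=2$, the largest Cayley graph
of degree at most $\Delta$ and diameter at most $k$
has $(1+o(1))\,\Delta^k$ vertices.
\end{abstract}

\begin{keyword}
degree--diameter problem \sep Moore bound \sep Cayley graph \sep hypergraph
\MSC[2010]{05C35, 05C25, 05C65}
\end{keyword}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have size $r$.
Two vertices are \emph{adjacent} if some edge contains both,
and distances are measured with respect to this relation.
The \emph{degree} of a vertex is the number of edges that contain it.
Let $n_r(\Delta,k)$ denote the largest number of vertices in an $r$-graph
with maximum degree at most $\Delta$ and diameter at most $k$.
Counting the vertices by their distance from a fixed one
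gives the \emph{Moore bound}
\begin{equation}\label{eq:moore}
  n_r(\Delta,k) \:\leq\:
  1+(r-1)\Delta\sum_{i=0}^{k-1}\big((r-1)(\Delta-1)\big)^i
  \:=\: (1+o(1))\,\big((r-1)\Delta\big)^k ,
\end{equation}
where $r$ and $k$ are fixed and $\Delta\to\infty$.

The problem of estimating $n_2(\Delta,k)$ is surveyed
by Miller and \v{S}ir\'{a}\v{n} \cite{Miller:2013}.
The case $r\geq 3$ has been studied as a model of bus networks,
see \cite{Bermond:1983,Bermond:1996}.
Bollob\'{a}s \cite{Bollobas:1978} conjectured
that for $r=2$ the leading term in \cref{eq:moore} is correct.
Generalized polygons confirm this for $k=2,3,5$.
A recent preprint of Cames van Batenburg and Korsky \cite{Cames:2026}
proves the conjecture for every fixed $k$
by using flags over finite fields.
(We quote that preprint from memory and do not rely on it.)

We call an $r$-graph \emph{Cayley} if some group of its automorphisms
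acts regularly on the vertices.
For $r=2$, these are the usual Cayley graphs.
Define $c_r(\Delta,k)$ in the same way as $n_r(\Delta,k)$,
with the maximum taken over Cayley $r$-graphs.

Whether Cayley graphs can approach the Moore bound
is a well-known question (see \cite{Miller:2013}).
\v{S}iagiov\'{a} and \v{S}ir\'{a}\v{n} \cite{Siagiova:2012} proved
$\limsup c_2(\Delta,2)/\Delta^2=1$.
Bachrat\'{y}, \v{S}iagiov\'{a}, and \v{S}ir\'{a}\v{n} \cite{Bachraty:2019} proved
$\limsup c_2(\Delta,3)/\Delta^3=1$.
In both papers, $\Delta$ is close to a power of $2$.
For all large degrees, Abas \cite{Abas:2017} obtained
$c_2(\Delta,2)\geq 0.684\,\Delta^2$.
For general $k$, Macbeth, \v{S}iagiov\'{a}, \v{S}ir\'{a}\v{n}, and Vetr\'{\i}k
\cite{Macbeth:2010} obtained $c_2(\Delta,k)\geq k\,((\Delta-3)/3)^k$.
The later improvements known to us (see, for example, \cite{Bevan:2017})
also miss \cref{eq:moore} by a factor exponential in $k$.

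We prove that for all fixed $r\geq 2$ and $k\geq 2$,
\begin{equation}\label{eq:main}
  c_r(\Delta,k) \:=\: (1+o(1))\,\big((r-1)\Delta\big)^k
  \;\;\;\;{\rm as}\;\Delta\to\infty
\end{equation}
(see \cref{th:main}).
This answers the question on Cayley graphs for every diameter,
with a limit in place of $\limsup$.
It also determines $n_r(\Delta,k)$ asymptotically for every $r$;
we do not claim the case $n_2(\Delta,k)$ as new.
The bipartite Moore bound is asymptotically attained
by Cayley graphs as well (\cref{th:bipartite}).

\medskip

Our construction loosely resembles one in
Sidorenko's work \cite{Sidorenko:2024}
on Tur\'{a}n densities of $r$-graphs with $r+1$ vertices,
which refines the checksum coloring of Graham and Sloane \cite{Graham:1980}.
There, a set is accepted as an edge when its checksum, a point of the unit circle,
falls into a window that depends on the set.
The windows limit the number of accepted sets among those that compete with each other.
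The resulting hypergraph is blown up,
and then augmented on the sets whose projection is degenerate.

In our setting, the competitors are walks with the same ends.
We start with a small random Cayley $r$-graph in which
almost all pairs of vertices are joined by about $K$ walks of length $k$.
To each pair we attach a checksum in $\FF_{K^2}$,
and each walk receives its own window on the unit circle of that field.
The windows of competing walks cover the circle without overlap,
so after a blow-up a typical pair needs only one walk.
The main difficulty is that a window has to be enforced by the edges of its walk,
and these edges lie on many other walks that must remain unrestricted.
This is resolved in \cref{th:windows,th:blow}.

Our windows are the lines through the origin of a plane,
as in the Hamming code of redundancy $2$.
The blow-up is a lift by voltages (see \cite{Miller:2013}).
Multiplying the size of a construction by means of Vandermonde vectors
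is a standard tool for covering codes \cite{Davydov:1990}.
The idea of finishing with a few extra generators
appears in \cite{Siagiova:2012,Bachraty:2019}.

The rest of the paper has three sections.
In \cref{sec:words}, we build the small random $r$-graph.
In \cref{sec:windows}, we assign the windows and perform the blow-up.
In \cref{sec:augm}, we connect the remaining pairs of vertices
and extend the result to all large degrees.

\section{Words with a given product}\label{sec:words}

From now on, $r\geq 2$ and $k\geq 2$ are fixed,
$[n]=\{1,\ldots,n\}$, and $\rho=r(r-1)$.
A \emph{block} in a group $G$ is an $r$-tuple $B=(B_1,\ldots,B_r)$
of elements of $G$, not necessarily distinct.
Its \emph{quotients} are the elements $B_a^{-1}B_{a'}$ with $a\neq a'$.
The inverse of a quotient is again a quotient.

\begin{lemma}\label{th:blocks}
Let $G$ be a finite group with $|G|\geq r$.
Suppose that every element of $G$ is a product of at most $k$ quotients
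of blocks from a given family of $m$ blocks.
Then $c_r(\Delta,k)\geq |G|$ for all $\Delta\geq rm$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Extend the set of entries of each block to an $r$-element subset of $G$,
and take all left translates of these subsets as edges.
The group $G$ acts regularly by left multiplication,
and each vertex lies in at most $rm$ edges.
For every $x\in G$, the edge obtained from $B$
by the translation $xB_a^{-1}$ contains both $x$ and $xB_a^{-1}B_{a'}$.
Hence, the diameter is at most $k$.
\end{proof}

We will use two standard inequalities.
The Schwartz--Zippel lemma \cite{Schwartz:1980} states that
a nonzero polynomial of degree $D$ over a finite field $F$
vanishes at a uniformly random point with probability at most $D/|F|$.
McDiarmid's inequality \cite{McDiarmid:1989} concerns a function $Z$
of $L$ independent random variables that changes by at most $1$
when one variable is changed. It states that
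${\mathbf P}[Z\leq {\mathbf E}[Z]-t]\leq\exp(-2t^2/L)$ for $t>0$.

Let $p$ be an odd prime, and let $\omega(s,s')=\det(s,s')$ for $s,s'\in\FF_p^2$.
Let $\Gamma$ be the Heisenberg group,
that is, the set $\FF_p^2\times\FF_p$ with multiplication
\[
  (s,z)(s',z') \:=\: \big(s+s',\; z+z'+\omega(s,s')\big) .
\]
It has order $p^3$, and $(s,z)^{-1}=(-s,-z)$.
Its center is $\Gamma_0=\{(0,z):\, z\in\FF_p\}$.

Consider $L$ blocks $(b_{j,1},\ldots,b_{j,r})$, $j\in[L]$, in $\Gamma$.
A \emph{step} is a triple $(j,a,a')$ where $j\in[L]$,
and $a,a'\in[r]$ are distinct.
We call $j$ the \emph{index} of the step.
A \emph{word} is a sequence $w$ of $k$ steps $(j_i,a_i,a'_i)$
with pairwise distinct indices.
Its \emph{product} is
\[
  \Pi(w) \:=\: b_{j_1,a_1}^{-1}b_{j_1,a'_1}\cdots b_{j_k,a_k}^{-1}b_{j_k,a'_k} \, .
\]
The number of words is $N(L)=L(L-1)\cdots(L-k+1)\,\rho^k$.

\begin{lemma}\label{th:pairs}
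Let all $b_{j,a}$ be independent and uniformly distributed in $\Gamma$.
Let $\sigma\in\Gamma\backslash\Gamma_0$, and let $w\neq w'$ be words.
Then ${\mathbf P}[\Pi(w)=\sigma]=p^{-3}$ and
${\mathbf P}[\Pi(w)=\Pi(w')=\sigma]\leq 2p^{-4}$.
If $w$ and $w'$ have different sets of indices,
the last probability equals $p^{-6}$.
\end{lemma}

\begin{proof}[\bf{Proof}]
The product $\Pi(w)$ involves $2k$ of the variables $b_{j,a}$, each exactly once.
So it is uniform, and it remains uniform
when all variables except one of these are fixed.
If some variable occurs in $\Pi(w)$ but not in $\Pi(w')$,
it follows that the two products are independent.
This covers the case of different sets of indices.

Otherwise, the products involve the same variables.
The elements $(s_i,z_i)=b_{j_i,a_i}^{-1}b_{j_i,a'_i}$, $i\in[k]$,
are independent and uniform,
and $\Pi(w')$ is obtained from $\Pi(w)$
by reordering them and inverting those with $i$ in some set $I\subseteq[k]$.
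Write $\sigma=(s,z)$, where $s\neq 0$, and condition on $\Pi(w)=\sigma$.
Then $(s_1,\ldots,s_k)$ is uniform on the affine space $\sum_i s_i=s$.

If $I\neq\emptyset$, then $\Pi(w')=\sigma$ implies $\sum_{i\in I}s_i=0$.
This is impossible when $I=[k]$, and has probability $p^{-2}$ otherwise.
If $I=\emptyset$, then $\Pi(w')=\sigma$ implies $\sum\omega(s_i,s_l)=0$,
where the sum is over the pairs $i<l$ whose order is reversed in $w'$.
There is at least one such pair.
When all vectors outside of it are zero, the sum equals $\omega(s_i,s)$.
Thus the sum is a nonzero polynomial of degree at most $2$ on the affine space,
and it vanishes with probability at most $2/p$.
\end{proof}

Fix $\varepsilon\in(0,1)$.
Let $K$ be the largest power of $2$ that does not exceed $p^{3/k}$,
and let $L$ be the least positive integer with $N(L)\geq(1+\varepsilon)Kp^3$.
As $p\to\infty$, we have
\begin{equation}\label{eq:param}
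  (\rho L)^k \:=\: (1+o(1))\,N(L) \:=\: (1+\varepsilon+o(1))\,Kp^3 ,
  \qquad L=\Theta\big(K^{1+1/k}\big) .
\end{equation}

\begin{theorem}\label{th:base}
If $p$ is large enough, the elements $b_{j,a}$ can be chosen so that
each $\sigma\in\Gamma\backslash\Gamma_0$ is the product of $K+1$ words
whose sets of indices are pairwise disjoint.
\end{theorem}

\begin{proof}[\bf{Proof}]
Choose the elements at random, as in \cref{th:pairs}.
Let $Z$ be the largest number of words with product $\sigma$
and pairwise disjoint sets of indices.
Then $Z$ is at least the number of words with product $\sigma$,
less the number of pairs of such words that share an index.
Write $N=N(L)$ and $\mu=N/p^3$.
A given word shares an index with at most $k^2N/L$ words,
and has the same set of indices as $k!\,\rho^k$ words.
By \cref{th:pairs} and \cref{eq:param},
\[
  {\mathbf E}[Z] \:\geq\: \mu-\frac{k^2\mu^2}{2L}-\frac{k!\,\rho^k\mu}{p}
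  \:=\: (1+\varepsilon-o(1))\,K .
\]
Changing one of the $L$ blocks changes $Z$ by at most $1$.
Hence, for large $p$,
\[
  {\mathbf P}[Z\leq K] \:\leq\:
  {\mathbf P}\big[Z\leq{\mathbf E}[Z]-\varepsilon K/2\big]
  \:\leq\: \exp\big(-\varepsilon^2K^2/(2L)\big) .
\]
As $K^2/L=\Theta(K^{1-1/k})$ grows as a positive power of $p$,
this probability is $o(p^{-3})$.
It remains to take the union bound over $\sigma$.
\end{proof}

\section{Construction of the windows and the blow-up}\label{sec:windows}

Fix $p$ and the elements $b_{j,a}$ provided by \cref{th:base}.
Since $|\Gamma|$ is odd, $\sigma\neq\sigma^{-1}$ for $\sigma\notin\Gamma_0$.
Let $\Sigma$ contain exactly one element from each such pair $\{\sigma,\sigma^{-1}\}$.
For $\sigma\in\Sigma$, fix a set $\WW_\sigma$ of $K+1$ words
with product $\sigma$ and pairwise disjoint sets of indices.
Let $\WW$ be the union of these sets.

For a word $w$ with steps $(j_i,a_i,a'_i)$, set $x_0=1$ and
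\[
  g_i=x_{i-1}\,b_{j_i,a_i}^{-1}\,, \qquad x_i=g_i\,b_{j_i,a'_i}
  \qquad (i=1,\ldots,k).
\]
Thus $x_0,x_1,\ldots,x_k=\Pi(w)$ is a walk,
and its $i$th step uses the translate of block $j_i$ by $g_i$.
We define the \emph{track} of $w$ as the set of $k$ triples
\[
  T(w) \:=\: \big\{(g_i,\,j_i,\,\{a_i,a'_i\}):\; i\in[k]\big\} .
\]
For $x\in\Gamma$, let $xT(w)$ be obtained by replacing each $g_i$ with $xg_i$.

\begin{lemma}\label{th:track}
If $w,w'\in\WW$ and $T(w)=xT(w')$, then $x=1$ and $w=w'$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Call $gb_{j,a}$ and $gb_{j,a'}$ the ends of a triple $(g,j,\{a,a'\})$.
The ends of the triples of $T(w)$ form the list
$x_0,x_1,x_1,\ldots,x_{k-1},x_{k-1},x_k$.
Only $1$ and $\Pi(w)$ occur in it an odd number of times.
Hence, $\{1,\Pi(w)\}=\{x,\,x\Pi(w')\}$.
If $x=\Pi(w)$, then $\Pi(w')=\Pi(w)^{-1}$, contrary to the choice of $\Sigma$.
So $x=1$ and $\Pi(w)=\Pi(w')$.
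Now $w$ and $w'$ belong to the same set $\WW_\sigma$ and share an index,
which means that they coincide.
\end{proof}

The unit circle of $\FF_{K^2}$ is
${\mathbf C}=\{\zeta\in\FF_{K^2}:\, \zeta^{K+1}=1\}$,
and the \emph{argument} of a nonzero element $z$ is $z^{K-1}\in{\mathbf C}$.
For each $\sigma\in\Sigma$, fix a bijection $w\mapsto\zeta_w$
from $\WW_\sigma$ to ${\mathbf C}$.
The \emph{window} of $w$ consists of zero and all elements with argument $\zeta_w$:
\[
  \ell_w \:=\: \{z\in\FF_{K^2}:\; z^K=\zeta_w z\} .
\]
The windows of the words in $\WW_\sigma$ are
the $K+1$ one-dimensional $\FF_K$-subspaces of $\FF_{K^2}$.
Their union is $\FF_{K^2}$, and so is the sum of any two of them.

In what follows, subspaces, dimensions, and linear maps are over $\FF_2$,
unless stated otherwise.
Let $P$ be the space of all functions $u:\Gamma\times\Sigma\to\FF_{K^2}$.
The value $u(x,\sigma)$ serves as the checksum of the pair $\{x,x\sigma\}$.
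The group $\Gamma$ acts on $P$ by $(gu)(x,\sigma)=u(g^{-1}x,\sigma)$.
For $w\in\WW$, set
\[
  P_w \:=\: \{u\in P:\; u(1,\Pi(w))\in\ell_w\} .
\]
All these subspaces have the same dimension $d$, where $2^d=|P|/K$, and
\begin{equation}\label{eq:cover}
  \bigcup_{w\in\WW_\sigma}P_w \:=\: P \qquad\mbox{for each }\sigma\in\Sigma .
\end{equation}

For $j\in[L]$ and a $2$-element set $A\subseteq[r]$,
let $P_{j,A}$ consist of all $u\in P$ that satisfy the constraints
\begin{equation}\label{eq:constr}
  u(g^{-1},\Pi(w))\in\ell_w
  \quad\mbox{ whenever } w\in\WW \mbox{ and } (g,j,A)\in T(w) .
\end{equation}
Notice that an index $j$ is used by at most one word in $\WW_\sigma$, and only once.
So for a fixed $j$, the constraints \cref{eq:constr}, taken over all sets $A$,
concern pairwise distinct points of $\Gamma\times\Sigma$.

The next statement shows that a word is restricted
by its own window and by no other.

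\begin{lemma}\label{th:windows}
$\sum_{(g,j,A)\in T(w)}gP_{j,A}=P_w\,$ for every $w\in\WW$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Each subspace involved is a direct product of subspaces of $\FF_{K^2}$,
one for each point $(x,\sigma)$. So we may compare the two sides at a single point.
The factor of $gP_{j,A}$ at $(x,\sigma)$ is $\ell_{w'}$
if $(g,j,A)\in xT(w')$ for some $w'\in\WW_\sigma$,
and it is $\FF_{K^2}$ if there is no such $w'$.
The sum of the $k$ factors is therefore $\FF_{K^2}$,
unless all of them come from the same word $w'$.
The latter means $T(w)=xT(w')$.
By \cref{th:track}, this happens exactly when $x=1$, $\sigma=\Pi(w)$, and $w'=w$.
In that case, the sum is $\ell_w$.
\end{proof}

The sum in \cref{th:windows} is far from direct,
so the subspaces $P_{j,A}$ are too large to be used in a blow-up.
We are going to add coordinates that remove this waste.

Let $F$ be a field of order $2^\nu$ with $\nu\geq d$,
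and let $F_0$ be a $d$-dimensional subspace of $F$.
Let $E$ be the ring of all functions $\Gamma\to F$ with pointwise operations.
The group $\Gamma$ acts on $E$ by the ring automorphisms $(gy)(x)=y(g^{-1}x)$,
and on $E^k$ coordinatewise.
We identify $F$ with the set of constant functions; they are fixed by $\Gamma$.
Set $\ee=(0,\ldots,0,1)\in E^k$.
Given vectors $v_{j,a}\in E^k$, we write
$v_{j,A}=v_{j,a}+v_{j,a'}$ for $A=\{a,a'\}$.
The same convention applies to other symbols with the subscript $a$.

\begin{lemma}\label{th:generic}
If $\nu$ is large enough, there exist vectors $v_{j,a}\in E^k$,
where $j\in[L]$ and $a\in[r]$, with the following properties.

{\rm (i)} For each $w\in\WW$, the vectors $gv_{j,A}$ with $(g,j,A)\in T(w)$
form a basis of $E^k$ over $E$.
In particular, there are unique $c_{w,j}\in E$ such that
\begin{equation}\label{eq:c}
  \sum_{(g,j,A)\in T(w)}g\big(c_{w,j}\,v_{j,A}\big) \:=\: \ee .
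\end{equation}

{\rm (ii)} Let $j\in[L]$, and let $w$ run over the words in $\WW$ that use the index $j$.
If $t_w\in F_0$ and $\sum_w t_w c_{w,j}=0$, then all $t_w$ are zero.
\end{lemma}

\begin{proof}[\bf{Proof}]
Treat the coordinates of the vectors $v_{j,a}(x)\in F^k$ as independent variables.
For $w\in\WW$ and $x\in\Gamma$, let $D_{w,x}$ be the determinant
of the $k\times k$ matrix with columns $v_{j,A}(g^{-1}x)$, where $(g,j,A)\in T(w)$.
Property (i) holds whenever all these determinants take nonzero values.

The entries of the matrix are nonzero linear forms in pairwise disjoint sets of variables.
Hence, up to a linear change of variables,
$D_{w,x}$ is the generic determinant, which is irreducible of degree $k$.
The set of variables that occur in $D_{w,x}$ determines $x^{-1}T(w)$.
By \cref{th:track}, different pairs $(w,x)$ give non-proportional polynomials.

Let $(g,j,A)\in T(w)$.
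Evaluate \cref{eq:c} at the point $g\in\Gamma$.
The coefficient of the column with index $j$ is then $c_{w,j}(1)$,
and Cramer's rule gives
\[
  c_{w,j}(1) \:=\: D'_{w,j}\,/\,D_{w,g}\, ,
\]
where $D'_{w,j}$ is a minor of order $k-1$.
This minor is a nonzero polynomial of degree $k-1$,
so it is not divisible by $D_{w,g}$.

Now fix $j$ and coefficients $t_w\in F_0$, not all zero.
Multiply $\sum_w t_w c_{w,j}(1)$ by the product of the denominators.
If $t_w\neq 0$, the denominator of the term $w$
divides all of the resulting terms except that one.
So we get a nonzero polynomial of degree at most $k|\WW|$.
There are at most $L\,2^{d|\WW|}$ choices of $j$ and $(t_w)$.
The product of all the polynomials obtained in this way, and of all $D_{w,x}$,
is a nonzero polynomial over $F$ whose degree is bounded independently of $\nu$.
When $2^\nu$ exceeds this bound, the product is nonzero at some point.
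That point satisfies (i) and (ii).
\end{proof}

Fix such $\nu$ and $v_{j,a}$.
The subspace $F_0\ee$ is invariant under $\Gamma$,
so $\Gamma$ acts on $V'=E^k/F_0\ee$ and on $V=P\oplus V'$.
Since $|V'|=2^{-d}|E|^k$, we have
\begin{equation}\label{eq:sizes}
  |V|=K|E|^k , \qquad |P_w\oplus V'|=|E|^k .
\end{equation}

\begin{theorem}\label{th:blow}
There exist linear maps $h_{j,a}:E\to V$ such that for every $w\in\WW$, the map
\[
  S_w:\; (y_j) \;\longmapsto \sum_{(g,j,A)\in T(w)}g\,h_{j,A}(y_j)
\]
is a bijection from $E^k$ to $P_w\oplus V'$.
Here $j$ runs over the $k$ indices of $w$.
\end{theorem}

\begin{proof}[\bf{Proof}]
For $j\in[L]$, consider the space
\[
  Q_j \:=\: \big\{(u_1,\ldots,u_r)\in P^r:\;
  u_A\in P_{j,A}\mbox{ for all $2$-element sets }A\subseteq[r]\big\} .
\]
We claim that the map $(u_1,\ldots,u_r)\mapsto u_A$ from $Q_j$ to $P_{j,A}$ is onto.
Given $u\in P_{j,A}$, we define $u_1,\ldots,u_r$ separately at each point of $\Gamma\times\Sigma$.
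At most one set $A'$ has a constraint \cref{eq:constr} at this point.
If there is such a set and $A'\neq A$, choose $a\in A\backslash A'$.
Otherwise, choose any $a\in A$.
Give $u_a$ the value of $u$, and give the other $r-1$ functions the value $0$.
Then $u_A=u$, and all constraints are satisfied. This proves the claim.

Let $w\in\WW$.
By the claim and \cref{th:windows},
there exist linear maps $\theta_{w,j}=(\theta_{w,j,1},\ldots,\theta_{w,j,r})$
from $F_0$ to $Q_j$, one for each index $j$ of $w$, such that
\begin{equation}\label{eq:iso}
  t \;\longmapsto \sum_{(g,j,A)\in T(w)}g\,\theta_{w,j,A}(t)
\end{equation}
is an isomorphism from $F_0$ to $P_w$.
Indeed, it suffices to send a basis of $F_0$ to preimages of a basis of $P_w$.

By \cref{th:generic}(ii), for each $j$ there is a linear map
$\pi_j=(\pi_{j,1},\ldots,\pi_{j,r})$ from $E$ to $Q_j$ such that
\[
  \pi_j(t\,c_{w,j}) \:=\: \theta_{w,j}(t)
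\]
for all $t\in F_0$ and all words $w\in\WW$ that use $j$.
Define
\[
  h_{j,a}(y) \:=\: \big(\pi_{j,a}(y),\;\, y\,v_{j,a}+F_0\ee\big) .
\]

As $\pi_{j,A}(y)\in P_{j,A}$ for all $y$,
\cref{th:windows} shows that the image of $S_w$ lies in $P_w\oplus V'$.
In view of \cref{eq:sizes}, it is enough to check that $S_w$ has trivial kernel.
Suppose $S_w((y_j))=0$.
The second component gives $\sum g(y_jv_{j,A})=t\ee$ for some $t\in F_0$.
By \cref{th:generic}(i), $y_j=t\,c_{w,j}$ for each index $j$ of $w$.
Then the first component is the value of \cref{eq:iso} at $t$.
Hence, $t=0$, and all $y_j$ are zero.
\end{proof}

Let $G=V\rtimes\Gamma$ be the group with multiplication
$(v,x)(v',x')=(v+xv',\,xx')$.
We blow up the $j$th block of $\Gamma$ into $|E|$ blocks $B(j,y)$ of $G$,
where $y\in E$ and
\[
  B(j,y)_a \:=\: \big(h_{j,a}(y),\; b_{j,a}\big) .
\]

\begin{corollary}\label{th:G}
Every element $(v,\sigma)\in G$ with $\sigma\notin\Gamma_0$
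is a product of $k$ quotients, taken from blocks $B(j_1,y_1),\ldots,B(j_k,y_k)$
with pairwise distinct $j_1,\ldots,j_k$.
\end{corollary}

\begin{proof}[\bf{Proof}]
By passing to the inverse if necessary, we may assume $\sigma\in\Sigma$.
By \cref{eq:cover}, $v\in P_w\oplus V'$ for some $w\in\WW_\sigma$.
Since $V$ has characteristic $2$,
\[
  B(j,y)_a^{-1}B(j,y)_{a'} \:=\:
  \big(b_{j,a}^{-1}\,h_{j,\{a,a'\}}(y),\;\, b_{j,a}^{-1}b_{j,a'}\big) .
\]
Multiply these quotients along the steps of $w$, taking $y=y_j$ at the step with index $j$.
The first component of the $i$th factor is acted on by $x_{i-1}$,
and $x_{i-1}b_{j_i,a_i}^{-1}=g_i$.
So the product is $(S_w((y_j)),\,\sigma)$.
By \cref{th:blow}, the elements $y_j$ can be chosen so that it equals $(v,\sigma)$.
\end{proof}

\section{Augmented blow-up}\label{sec:augm}

\Cref{th:G} does not cover the subgroup $H=V\rtimes\Gamma_0$,
and it provides only a sparse set of degrees.
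We deal with both defects by blowing up once more and adding a few blocks.
Notice that $|G|=Kp^3|E|^k$ and $|H|=Kp\,|E|^k$.
Set $M=\lceil|H|^{1/k}\rceil$.

\begin{theorem}\label{th:augm}
If $q>\max\{L,r\}$ is a prime and
$\Delta\geq r\big((L|E|+kM)\,q+|H|\big)$, then
\[
  c_r(\Delta,k) \:\geq\: Kp^3|E|^k q^k .
\]
\end{theorem}

\begin{proof}[\bf{Proof}]
We apply \cref{th:blocks} to the group $G\times\ZZ_q^k$.
For $j\in[L]$, $y\in E$, and $z\in\ZZ_q$, take the block whose $a$th entry is
\[
  \big(B(j,y)_a\,,\;\; az\,(1,j,\ldots,j^{k-1})\big) .
\]
There are $L|E|q$ such blocks.
The second component of a quotient is $(a'-a)z\,(1,j,\ldots,j^{k-1})$,
where $a'-a\neq 0$ in $\ZZ_q$.
For any $k$ distinct values of $j$,
the vectors $(1,j,\ldots,j^{k-1})$ form a basis of $\ZZ_q^k$.
By \cref{th:G}, every element of $(G\backslash H)\times\ZZ_q^k$
is a product of $k$ quotients of these blocks.

It remains to cover $H\times\ZZ_q^k$.
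Let $\ff_1,\ldots,\ff_k$ be the standard basis of $\ZZ_q^k$.
With $\lambda$ running over integers, set
\begin{align*}
  X_1 & \:=\: \big\{(h,\;\lambda M^{k-1}\ff_1):\;
      h\in H,\;\, 0\leq\lambda<q/M^{k-1}\big\} , \\
  X_i & \:=\: \big\{(1,\;\lambda M^{i-2}\ff_1+z\ff_i):\;
      0\leq\lambda<M,\;\, z\in\ZZ_q\big\} \qquad (i=2,\ldots,k) .
\end{align*}
Writing the first coordinate of a vector in base $M$,
we see that $X_1X_2\cdots X_k=H\times\ZZ_q^k$.
We have $|X_i|\leq Mq$ for $i\geq 2$, and
\[
  |X_1| \:\leq\: |H|\,(q/M^{k-1}+1) \:\leq\: Mq+|H| .
\]
For each $x\in X_1\cup\cdots\cup X_k$, add the block $(1,x,\ldots,x)$,
which has $x$ as a quotient.
The total number of blocks is at most $(L|E|+kM)\,q+|H|$.
\end{proof}

\begin{theorem}\label{th:main}
For any fixed $r\geq 2$ and $k\geq 2$,
\[
  \lim_{\Delta\to\infty}\frac{c_r(\Delta,k)}{((r-1)\Delta)^k}
  \:=\:
  \lim_{\Delta\to\infty}\frac{n_r(\Delta,k)}{((r-1)\Delta)^k}
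  \:=\: 1 .
\]
\end{theorem}

\begin{proof}[\bf{Proof}]
Since $c_r(\Delta,k)\leq n_r(\Delta,k)$ and \cref{eq:moore} holds,
we only need a lower bound on $c_r(\Delta,k)$.
Given $\varepsilon\in(0,1)$, fix a prime $p$ so large that
\cref{th:base} applies, $2k\rho\,p^{-2/k}\leq\varepsilon$, and
$(\rho L)^k\leq(1+2\varepsilon)Kp^3$.
The last inequality is available by \cref{eq:param}.
Fix $\nu$ as in \cref{th:generic}.
None of these parameters depends on $\Delta$.

As $M\leq 2(Kp)^{1/k}|E|$ and $\rho L\geq(Kp^3)^{1/k}$, we get
\[
  kM \:\leq\: 2k\rho\,p^{-2/k}\,L|E| \:\leq\: \varepsilon L|E| .
\]
Let $q$ be the largest prime with
$r\big((1+\varepsilon)L|E|\,q+|H|\big)\leq\Delta$.
The ratio of consecutive primes tends to $1$, so
\[
  q \:=\: (1-o(1))\,\frac{\Delta}{(1+\varepsilon)\,rL|E|}
  \;\;\;\;{\rm as}\;\Delta\to\infty .
\]
By \cref{th:augm},
\[
  c_r(\Delta,k) \:\geq\:
  \frac{(\rho L)^k}{1+2\varepsilon}\,|E|^k q^k
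  \:=\: (1-o(1))\,
  \frac{((r-1)\Delta)^k}{(1+2\varepsilon)(1+\varepsilon)^k} \, .
\]
As $\varepsilon$ is arbitrary, this proves \cref{eq:main} and the theorem.
\end{proof}

A bipartite graph with maximum degree $\Delta$ and diameter $k+1$
has at most $2\sum_{i=0}^{k}(\Delta-1)^i$ vertices (see \cite{Miller:2013}).

\begin{corollary}\label{th:bipartite}
For any fixed $k\geq 2$, the largest bipartite Cayley graph
of degree at most $\Delta$ and diameter at most $k+1$
has $(2+o(1))\,\Delta^k$ vertices as $\Delta\to\infty$.
\end{corollary}

\begin{proof}[\bf{Proof}]
Take a Cayley graph that attains $c_2(\Delta-1,k)$,
with group $G'$ and generating set $S$.
Add the identity to $S$.
Then every element of $G'$ is a product of exactly $k$ elements of $S$,
and also of exactly $k+1$ elements of $S$.
Hence, the Cayley graph of $G'\times\ZZ_2$ with generating set $S\times\{1\}$
is bipartite, has degree at most $\Delta$, and has diameter at most $k+1$.
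By \cref{th:main}, it has $(2+o(1))\,\Delta^k$ vertices.
\end{proof}

The groups used in \cref{th:augm} are solvable.
Our proof requires $\Delta$ to be very large in terms of $k$ and $r$,
and it gives nothing when $\Delta$ is fixed and $k\to\infty$.

\end{document}
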